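\documentclass[12pt]{article}
\usepackage{amsmath}
\def\noi{\noindent}
\def\bk{\mathbf{k}}
\def\bq{\mathbf{q}}
\def\bS{\mathbf{S}}
\def\bsig{\boldsymbol{\sigma}}
\def\beps{\boldsymbol{\varepsilon}}
\def\Lc{\Lambda_\chi}
\begin{document}

\begin{center}
{\Large\bf HEAVY BARYON RECOIL AND RADIATIVE DECAYS OF THE DECUPLET AT FOURTH ORDER}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract.}\end{center}

We calculate decuplet to octet electromagnetic transitions in Heavy Baryon Chiral Perturbation Theory (HBChPT), including the recoil and the mass splittings of the baryons inside the loops. The electric and Coulomb quadrupole form factors of all eight transitions are obtained through fourth order, one order beyond the existing SU(3) results. No new coupling enters their loops. One constant fixes all real photon $E2$ amplitudes, and the quadrupole form factors of the SU(3) forbidden transitions contain no free parameter. We also give the complete fourth order $M1$ amplitudes of the two forbidden decays, which depend on one common real constant. At this order the measured limit on $\Sigma^{*-}\to\Sigma^-\gamma$ restricts the branching ratio of $\Xi^{*-}\to\Xi^-\gamma$ to less than about $0.2\%$.

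\newpage

HBChPT [1] organizes the decays $T\to B\gamma$ in powers of a small scale $p$. We count momenta, meson masses, the decuplet-octet splitting $\Delta m$ and the charge $e$ as order $p$, and quark masses as order $p^2$. The magnetic amplitude then starts at order $p^2$. The quadrupole amplitudes and the meson loops start at order $p^3$.

The leading loops were computed by Butler, Savage and Springer (BSS) [2]. Napsuciale and Lucio (NL) [3] put them in gauge invariant form, identified the counterterms, and gave predictions for $\Sigma^{*-}\to\Sigma^-\gamma$ and $\Xi^{*-}\to\Xi^-\gamma$, which $U$-spin forbids [4]. NL worked at zeroth order in $1/m$, with $m$ the baryon mass, to avoid the off-shell parameters of the spin 3/2 field. Those parameters are now known to be redundant [5]. The subject stands as follows.

\medskip\noi
- The third order calculation has been extended to virtual photons [6]. Covariant one-loop calculations [7] contain recoil implicitly, but they treat only $\Delta\to N$. A dispersive analysis exists for $\Sigma^{*0}\to\Lambda$ [8].

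\medskip\noi
- The most advanced SU(3) calculation we know is that of Li {\it et al.} [9], who include fourth order vertices. Their loops contain static baryons and degenerate multiplets, and they find no fourth order loop correction to $E2$.

\medskip\noi
- Recoil and the splittings within each multiplet both enter at order $p^4$, and neither vanishes. BSS kept the splittings but not recoil. To our knowledge there is no complete fourth order result for a hyperon transition.

\medskip
We obtain two such results. Equation (20) gives both quadrupole form factors of all eight transitions, for real and virtual photons. Equation (24) gives the $M1$ amplitudes of the two forbidden decays. Both rest on the recoil corrected loop functions (11)--(13).

Section 1 fixes the kinematics, and section 2 lists the vertices. The loops are evaluated in section 3 and applied to the decays in section 4. Section 5 contains the numbers. The spin and flavor algebra is collected in the appendix.

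\bigskip\noi{\bf 1.- GENERAL CONSIDERATIONS}\medskip

We assume isospin symmetry and work in the rest frame of $T$. The photon has momentum $k=(w,\bk)$, with $w=(M_T^2-M_B^2+k^2)/2M_T$. In the Coulomb gauge its (conjugated) polarization is $(\varepsilon_0,\beps)$ with $\beps\cdot\bk=0$. Let $\bS$ be the spin $\frac32\to\frac12$ transition matrix. The effective Hamiltonian for the emission is
\begin{align}
H/e={}&g_M\,(\bsig\cdot\beps\;\bS\cdot\bk-\bsig\cdot\bk\;\bS\cdot\beps)
+g_E\,(\bsig\cdot\beps\;\bS\cdot\bk+\bsig\cdot\bk\;\bS\cdot\beps)\nonumber\\
&+2g_C\,\varepsilon_0\,\bsig\cdot\bk\;\bS\cdot\bk . \tag{1}
\end{align}
The first structure equals $-\bS\cdot\mathbf B$, with $\mathbf B=-i\bk\times\beps$. Gauge invariance requires $g_E=-wg_C$ at $\bk=0$ (Siegert's theorem).

For a real photon the helicity amplitudes are $-ew(g_M-g_E)$ and $-ew(g_M+3g_E)/\sqrt3$. Hence
\begin{equation}
\frac{E2}{M1}=\frac{g_E}{g_M},\qquad
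\Gamma=\frac{4\alpha}{3}\frac{M_B}{M_T}\,w^3\left(|g_M|^2+3|g_E|^2\right). \tag{2}
\end{equation}
The form factors are defined at the pole of $T$. The strong width is of order $p^3$, so to our accuracy they may be evaluated at the real mass.

In the notation of NL, $g_M=w(2g_1-g_2)/4\Lc^2$ and $g_E=wg_2/4\Lc^2$, with $\Lc=4\pi f$. Equation (2) then gives $\alpha/12$ where their width formula has $2\alpha/9$. Our normalization agrees with that of the second paper in [2].

\bigskip\noi{\bf 2.- HEAVY BARYON THEORY TO ORDER $1/m$}\medskip

\noi{\bf a) First order.}\medskip

A baryon couples to the meson $P$ through $\mathbf G\cdot\nabla\phi_P/f$, where
\begin{equation}
\mathbf G_{BB}=\frac{a}{\sqrt2}\,\bsig,\qquad
\mathbf G_{BT}=\frac{{\cal C}c}{\sqrt2}\,\bS,\qquad
\mathbf G_{TT}=-\frac{\sqrt2\,{\cal H}h}{3}\,\mathbf J . \tag{3}
\end{equation}
Here $\mathbf J$ is the spin 3/2 operator and ${\cal C},{\cal H}$ are the couplings of [1]. The flavor factors $a,c,h$ are given in the appendix; $a$ is linear in $D$ and $F$. The other first order vertices come from the covariant time derivative and are spin independent.

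\medskip\noi{\bf b) Second order.}\medskip

Let $u_\mu$ be the chiral axial field and $f^\pm_{\mu\nu}$ the chiral field strengths. Holmberg and Leupold [10] showed that the relativistic second order octet-decuplet Lagrangian needs only four kinds of terms: quark mass terms, terms with two $u_\mu$, magnetic terms with $f^+$, and a transition term with $f^-$.

The $1/m$ reduction [11] adds terms of the same kinds, the kinetic energy, and terms with one $u_\mu$ and one derivative. By parity and rotational invariance, the last ones are a spin vector contracted with $D_0u_i$, $u_iD_0$, $D_iu_0$ or $u_0\overleftrightarrow{D}_i$.

The first two are removed by the equations of motion. This redefines the couplings in (3) and generates terms with two $u_\mu$. The third differs from the first by $f^-_{0i}$. The fourth is fixed by Lorentz invariance [12], which makes $G^\mu$ orthogonal to the baryon velocity. The complete list of second order effects is therefore:

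\begin{itemize}
\item[(i)] the physical baryon masses;
\item[(ii)] the kinetic energy $\mathbf P^2/2m$ and, with $\bar{\mathbf P}$ the average baryon momentum at the vertex, the gauged form of
\begin{equation}
\mathbf G\cdot\bq\;\to\;\mathbf G\cdot(\bq-q_0\bar{\mathbf P}/m); \tag{4}
\end{equation}
\item[(iii)] magnetic couplings, with their two-meson partners;
\item[(iv)] two-meson terms with $u_0u_0$ or $u_iu_j$;
\item[(v)] a photon-meson contact vertex from $f^-$, independent of the meson momentum.
\end{itemize}

With (4), $\Gamma(\Delta^{++}\to p\pi^+)={\cal C}^2|\bq|^3/12\pi f^2$ has no $1/m$ correction when $\bq$ is the physical momentum. This fixes the meaning of ${\cal C}$.

A graph with $\ell$ loops and baryon vertices of orders $n_i$ is of order $1+2\ell+\sum(n_i-1)$. Corrections from the fourth order meson Lagrangian, such as $f_K\ne f_\pi$, cost two more powers. Through order $p^4$ we thus need trees and one-loop graphs with at most one insertion from the list.

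\bigskip\noi{\bf 3.- THE LOOPS WITH RECOIL}\medskip

\noi{\bf a) Basic integrals.}\medskip

Let the loop contain a baryon $n$ and a meson of mass $m_P$. Define
\[
y_0=M_T-M_n,\quad y_x=y_0-xw,\quad \Pi=q^2-m_P^2,\quad W=\frac1{y_0-q_0},
\]
with the usual $i0$, and let $\langle X\rangle=8\pi^2 i\mu^{4-d}\int d^dq\,X/(2\pi)^d$. With $L=\ln(m_P^2/\mu^2)$, the standard $\overline{\rm MS}$ integrals are
\begin{gather}
\langle 1/\Pi\rangle=A=\tfrac12m_P^2(L-1),\qquad \langle W/\Pi\rangle=-I(y_0),\nonumber\\
I(y)=y(2-L)-u(y),\qquad u=2s\theta, \tag{5}
\end{gather}
where $s=\sqrt{m_P^2-y^2}$ and $\theta=\arccos(-y/m_P)$. For $y>m_P$ one has $s=-i|s|$ and $\theta=\pi+i\,{\rm arccosh}(y/m_P)$. For $y<-m_P$ one has $s=i|s|$ and $\theta=i\,{\rm arccosh}(-y/m_P)$. Each ultraviolet pole accompanies a factor $-L$.

We also need
\begin{equation}
\langle q_iq_jW^2/\Pi\rangle=-\delta_{ij}\langle q_0W/\Pi\rangle=\delta_{ij}\,[\,y_0I(y_0)+A\,]. \tag{6}
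\end{equation}
To obtain it, close the $q_0$ contour on the meson pole $q_0=E_q$, use $q_jW^2/E_q=\partial W/\partial q_j$, and integrate by parts.

\medskip\noi{\bf b) Photon on the meson line.}\medskip

A meson of charge $eQ_P$ leaves the vertex $G_i$ with momentum $q$. It reaches the vertex $G'_j$ with momentum $q'=q-k$. With $\Pi'=q'^2-m_P^2$,
\begin{equation}
H=\frac{eQ_P}{8\pi^2f^2}\,G'_jG_i\left\langle\frac{(q_0+q_0')\varepsilon_0-2\bq\cdot\beps}{\Pi\,\Pi'}\,N_{ij}\right\rangle . \tag{7}
\end{equation}
The baryon momenta are $0$, $-\bq$ and $-\bk$. Item (ii) therefore gives
\[
N_{ij}=q_i\Big(1+\frac{q_0}{2m}\Big)\Big[q'_j\Big(1+\frac{q'_0}{2m}\Big)+\frac{q'_0k_j}{m}\Big]\Big(W+\frac{\bq^2W^2}{2m}\Big).
\]
Use $\bq^2=q_0^2-m_P^2-\Pi$, $q_0W=y_0W-1$ and $W^2=-\partial W/\partial y_0$. To first order in $1/m$,
\begin{gather}
N_{ij}=q_iq'_j\Big[{\cal R}W-\frac{1+\Pi W^2}{2m}\Big]+\frac{q_ik_j}{m}(y_1W-1),\nonumber\\
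{\cal R}=1-\frac{w}{2m}-\frac{y_0^2-m_P^2}{2m}\frac{\partial}{\partial y_0}. \tag{8}
\end{gather}

Now combine $\Pi$ and $\Pi'$ with a parameter $x$ and shift $q\to q+xk$. The meson mass becomes $m_x^2=m_P^2-x(1-x)k^2$. We write $I_x$, $A_x$, $L_x$ for $I(y_x)$, $A$, $L$ at this mass, and $\int$ for $\int_0^1dx$.

\medskip
{\it Transverse photon.} Since $2q_l/\Pi^2=\partial(1/\Pi)/\partial q_l$, an integration by parts gives
\begin{align}
-\langle2\bq\cdot\beps\;q_iq'_j\,\varphi/\Pi\Pi'\rangle&=\textstyle\int[\,xk_i\varepsilon_j-(1-x)\varepsilon_ik_j\,]\,\varphi_x,\nonumber\\
-\langle2\bq\cdot\beps\;q_i\,\varphi/\Pi\Pi'\rangle&=\textstyle\varepsilon_i\int\varphi_x . \tag{9}
\end{align}
Here $\varphi_x=A_x$ for $\varphi=1$, and $\varphi_x=-I_x$ for $\varphi=W$. The term $\Pi W^2$ in (8) cancels one propagator. By (6), applied to $q'$, it contributes $k_i\varepsilon_j(y_1I_1+A)/m$.

\medskip
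{\it Coulomb photon.} Terms in $\delta_{ij}$ cannot change the spin, so only $k_ik_j$ matters. Thus $q_iq'_j\to-x(1-x)k_ik_j$ and $q_i\to xk_i$, and the term $\Pi W^2$ drops out. After the shift, $q_0+q_0'$ becomes $2q_0+(2x-1)w$. Integrating by parts in $q_0$, the factor $W$ gives
\[
V_x=\frac{\partial I_x}{\partial y_0}+(1-2x)\,w\,\frac{\partial I_x}{\partial m_x^2},
\]
and the factor $1$ gives $(2x-1)wL_x/2$.

\medskip
Collecting terms, the bracket in (7) is
\begin{equation}
\tfrac12F_M(k_i\varepsilon_j-\varepsilon_ik_j)+\tfrac12F_E(k_i\varepsilon_j+\varepsilon_ik_j)+F_C\,\varepsilon_0k_ik_j, \tag{10}
\end{equation}
with
\begin{align}
F_M&=-{\cal R}\!\int\! I_x+\frac1m\Big[y_1I_1+A+\int\big(y_1I_x+\tfrac12A_x\big)\Big], \tag{11}\\
F_E&={\cal R}\!\int\!(1-2x)I_x+\frac1m\Big[y_1I_1+A-\int(y_1I_x+A_x)\Big], \tag{12}\\
F_C&=-{\cal R}\!\int\! x(1-x)V_x+\frac1m\int x\Big[y_1V_x+\tfrac12(1-2x)wL_x\Big]. \tag{13}
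\end{align}
These hold for any masses and spins. For $m\to\infty$ and $k^2=0$ they reduce to the integrals of [2,3].

For a real photon the integrals are elementary. Primitives of $u$ and $yu$ are
\begin{equation}
U_0=\tfrac12(m_P^2\theta^2+yu-y^2),\qquad U_1=\tfrac13(y^2-m_P^2)u+\tfrac23m_P^2y-\tfrac29y^3 . \tag{14}
\end{equation}
Put $\bar y=(y_0+y_1)/2$ and $[U]=U(y_0)-U(y_1)$. The static integrals $\bar I=\int I_x$ and $e_0=\int(1-2x)I_x$ are
\begin{equation}
\bar I=(2-L)\bar y-\frac{[U_0]}{w},\qquad
e_0=\frac{(2-L)w}{6}-\frac{2}{w^2}\big([U_1]-\bar y[U_0]\big). \tag{15}
\end{equation}
Since $\partial I_x/\partial y_0=-w^{-1}\partial I_x/\partial x$ at $k^2=0$,
\begin{align}
F_M&=-\bar I+\frac1{2m}\Big[w\bar I+\frac{y_0^2-m_P^2}{w}(I_0-I_1)+2y_1(I_1+\bar I)+3A\Big], \tag{16}\\
F_E&=e_0-\frac1{2m}\Big[we_0+\frac{y_0^2-m_P^2}{w}(I_0+I_1-2\bar I)-2y_1(I_1-\bar I)\Big]. \tag{17}
\end{align}

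\medskip\noi{\bf c) The other graphs.}\medskip

No other loop contributes to $g_E$ or $g_C$ through fourth order.

\medskip\noi
- {\it Transverse photon at the first meson vertex.} The static term is odd in $\bq$. The recoil term is proportional to $\varepsilon_i\langle(q_0k_jW+q_j\,\bq\cdot\bk\,W^2)/\Pi\rangle$, with $y_0$ replaced by $y_1$. It vanishes by (6).

\medskip\noi
- {\it Transverse photon at the second meson vertex, at a contact vertex from (ii) or (v), or on the baryon convection current.} The integrand is odd in $\bq$.

\medskip\noi
- {\it Coulomb photon on the baryon line or at a contact vertex.} The structure $k_ik_j$ needs two powers of $\bk$. Each comes with a factor $1/m$ or with the vertex (v), so the term is at least of fifth order.

\medskip\noi
- {\it Mixing of $T$ and $B$ on an external line.} It vanishes at rest by spin conservation. The term linear in $\mathbf P/m$ is odd in $\bq$.

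\medskip\noi
- {\it Magnetic vertices (iii), including wave function renormalization of the tree graph.} They depend on the direction of $\bk$ only through $\mathbf B$, and so contribute only to $g_M$.

\medskip\noi
- {\it Two-meson vertices.} The first order vertex and $u_0u_0$ cannot change the spin. For $u_iu_j$, a photon attached to the vertex gives an odd integrand. A photon attached to the loop gives (7) with $N_{ij}=q_iq'_j$. Its quadrupole parts are proportional to $\int(1-2x)A_x$ and $\int x(1-x)(1-2x)L_x$, and both vanish under $x\to1-x$. Only a term $\int A_x$ in $g_M$ survives.

\medskip\noi{\bf d) Two checks.}\medskip

At $\bk=0$ we have $k^2=w^2$. Then $dI_x/dx=-wV_x$ and $dA_x/dx=-(1-2x)w^2L_x/2$. Integrating (13) by parts gives $-wF_C=F_E$. Siegert's theorem thus holds, $1/m$ terms included, although the two functions were computed separately.

At $y_0=0$ and $k\to0$, (11) gives $F_M=\pi m_P+5m_P^2L/4m$ plus analytic terms. In units of $g_A^2m_\pi^2L/\Lc^2$ nuclear magnetons, this contributes $-\frac52$ to the proton moment and $+\frac52$ to the neutron moment. Insertion of the proton Dirac moment, Eq.~(22) below, adds $-\frac14$ and $-\frac12$. Wave function renormalization adds $-\frac94$ for the proton. The totals $-5$ and $+2$ agree with the covariant result, Eqs.~(24) and (25) of [13].

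\bigskip\noi{\bf 4.- DECUPLET TO OCTET TRANSITIONS}\medskip

\noi{\bf 4a) Loop Calculations}\medskip

Insert (3) in (7) and use the spin identities (A.2). With $\kappa={\cal C}/2\Lc^2$,
\begin{align}
g^L_{E,C}&=\kappa\Big[\sum_{8}\beta_nF_{E,C}-\frac{\cal H}{3}\sum_{10}\beta_nF_{E,C}\Big],\nonumber\\
g^L_{M}&=\kappa\Big[\sum_{8}\beta_nF_{M}+\frac{5{\cal H}}{3}\sum_{10}\beta_nF_{M}\Big]. \tag{18}
\end{align}
The sums run over octet and decuplet intermediate states, each with its own $y_0$. Table 1 lists the $\beta_n$ and the tree level flavor factor $Q_{TB}$. Summed over the baryons that accompany a given meson, the $\beta_n$ reproduce Table 1 of NL. They satisfy
\begin{equation}
\sum_8\beta_n=2DQ_{TB},\qquad \sum_{10}\beta_n=-2Q_{TB}. \tag{19}
\end{equation}

\begin{center}{\bf Table 1}\\[2pt]
{\small Divide the entries by $\sqrt3$, and by 3 in the last row.\\[4pt]
\renewcommand{\arraystretch}{1.35}
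\begin{tabular}{l|c|l|l}
 & $Q_{TB}$ & octet $\beta_n$ & decuplet $\beta_n$\\ \hline
$\Delta\to N$ & $1$ & $\pi N$: $D{+}F$; $K\Sigma$: $D{-}F$ & $\pi\Delta$: $-\frac53$; $K\Sigma^*$: $-\frac13$\\
$\Sigma^{*+}\to\Sigma^+$ & $-1$ & $\pi\Lambda$: $-D$; $\pi\Sigma$: $F$; $K\Xi$: $-D{-}F$ & $\pi\Sigma^*$: $\frac13$; $K\Xi^*$: $\frac23$; $K\Delta$: $1$\\
$\Sigma^{*0}\to\Sigma^0$ & $\frac12$ & $K\Xi$: $\frac{D+F}2$; $KN$: $\frac{D-F}2$ & $K\Xi^*$: $-\frac13$; $K\Delta$: $-\frac23$\\
$\Sigma^{*-}\to\Sigma^-$ & $0$ & $\pi\Lambda$: $-D$; $\pi\Sigma$: $F$; $KN$: $D{-}F$ & $\pi\Sigma^*$: $\frac13$; $K\Delta$: $-\frac13$\\
$\Xi^{*0}\to\Xi^0$ & $-1$ & $\pi\Xi$: $F{-}D$; $K\Sigma$: $-D{-}F$ & $\pi\Xi^*$: $\frac13$; $K\Sigma^*$: $\frac23$; $K\Omega$: $1$\\
$\Xi^{*-}\to\Xi^-$ & $0$ & $\pi\Xi$: $F{-}D$; $K\Sigma$: $\frac{D+F}2$; $K\Lambda$: $\frac{D-3F}2$ & $\pi\Xi^*$: $\frac13$; $K\Sigma^*$: $-\frac13$\\
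$\Sigma^{*0}\to\Lambda$ & $-\frac32$ & $\pi\Sigma$: $-2D$; $K\Xi$: $\frac{3F-D}2$; $KN$: $-\frac{D+3F}2$ & $\pi\Sigma^*$: $2$; $K\Xi^*$: $1$
\end{tabular}}
\end{center}

\noi{\bf 4b) Counterterms}\medskip

A quadrupole operator needs the field strength and one more derivative, so it is at least of third order. With a quark mass insertion it is at least of fifth order. Through fourth order its flavor factor is therefore $Q_{TB}$, because $8\otimes10$ contains one octet.

At tree level $g_C$ is then linear in $w$ and $\Delta m$, and Siegert's theorem makes $g_E+wg_C$ a multiple of $\bk^2$. Since $w-\Delta m={\cal O}(p^2)$, two constants remain. Together with section 3c this gives our first result:
\begin{equation}
\boxed{\;g_E=Q_{TB}(\Theta_1w+\Theta_2k^2)+g_E^L,\qquad g_C=-Q_{TB}(\Theta_1+\Theta_2w)+g_C^L\;} \tag{20}
\end{equation}
up to fifth order terms in $H$. The loop terms contain only $D,F,{\cal C},{\cal H},f$ and the masses.

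The divergences have the required form. The coefficient of $-L$ in $F_E$ is $\theta_1w+\theta_2k^2$, and in $F_C$ it is $-\theta_1-\theta_2w$, where
\begin{equation}
\theta_1=\frac16\Big(1-\frac w{2m}\Big)-\frac{y_1}{2m},\qquad \theta_2=-\frac1{12m}. \tag{21}
\end{equation}
To this order the explicit factor $y_1$ equals $0$ in octet loops and $-w$ in decuplet loops. By (19) the total divergence is then proportional to $Q_{TB}$. Continuing the spin algebra to $d$ dimensions only shifts the counterterms.

Thus one constant, $\Theta_1$, determines all real photon $E2$ amplitudes. For the forbidden transitions $Q_{TB}=0$, and both quadrupole form factors are predicted as functions of $k^2$. This is the last order at which no counterterm is allowed for them.

Recoil has a special role here. The static logarithm is proportional to $3D+{\cal H}$ and cancels at the SU(6) value ${\cal H}=-3D$. The recoil logarithm does not cancel.

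\medskip\noi{\bf 4c) Magnetic Amplitudes of the Forbidden Decays}\medskip

We now set $k^2=0$. The photon is a $U$-spin singlet. The initial states belong to a quartet and the final states to a doublet. An operator with $U=0$ therefore contributes to neither decay. One with $U=1$ contributes equally to both, which explains the equalities found in [3,9].

The quark mass matrix has $U\le1$. So does any charged meson loop with degenerate baryon multiplets, since $(\pi^\pm,K^\pm)$ are doublets. The tree graphs, the tadpoles of (iii) and the loops of (iv) thus add the same number to both amplitudes,
\[
z=z_1(m_K^2-m_\pi^2)+z_2(A_K-A_\pi).
\]
It is real by time reversal invariance. Wave function renormalization multiplies $Q_{TB}=0$. The $1/m$ terms of (16) may be evaluated with degenerate multiplets, and are then also common to both decays.

It remains to insert a magnetic vertex $H_\gamma$ on the internal baryon line. Let $y$ and $y'$ be the energies available before and after the emission. Combining the two baryon propagators and using (6), this graph is $G'_lH_\gamma G_l\,Z(y,y')/8\pi^2f^2$, with
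\begin{equation}
Z(y,y')=A+\frac1{y-y'}\int_{y'}^{y}t\,I(t)\,dt . \tag{22}
\end{equation}
The integral follows from $U_1$, and $Z(0,0)=A$.

Let $e\mu_n$, $e\mu_\Sigma$, $e\mu_\Omega$ be the lowest order moments of $n$, $\Sigma^-$, $\Omega^-$, and let $\mu_T$ be the lowest order $g_M(\Delta\to N)$. Charged pions are simplest in $\Xi^{*-}\to(\Xi^0,\Xi^{*0})\pi^-$. There the $\Xi^0$ moment is $\mu_n$, the $\Xi^{*0}$ moment is zero, and the transition moment is $-\mu_T$. By $U$-spin, charged kaons enter with the opposite sign. In neutral meson loops all baryons have charge $-1$, so no transition moment appears. With (A.3),
\begin{align}
\Lc^2\,g_M^{\rm mag}={}&X_\pi-X_K\nonumber\\
&+\frac{\cal C}{\sqrt3}\sum_{P=\pi,K,\eta}\Big[2\mu_\Sigma\gamma_PZ_P(\Delta m,0)+\frac{10}9{\cal H}\mu_\Omega\gamma'_PZ_P(0,-\Delta m)\Big],\tag{23}\\
X_P={}&(D-F)\Big[\frac{2{\cal C}}{\sqrt3}\mu_nZ_P(\Delta m,0)+\frac{5{\cal H}}9\mu_TZ_P(0,0)\Big]\nonumber\\
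&+\frac{{\cal C}^2}9\mu_TZ_P(\Delta m,-\Delta m).\nonumber
\end{align}
In the order $(\pi,K,\eta)$, the neutral meson coefficients are
\begin{align*}
\Sigma^{*-}:&\quad \gamma=(-F,\;D+F,\;-D), &&\gamma'=(-\tfrac13,\;\tfrac13,\;0),\\
\Xi^{*-}:&\quad \gamma=\big(\tfrac{D-F}2,\;-D-F,\;\tfrac{D+3F}2\big), &&\gamma'=(-\tfrac16,\;-\tfrac13,\;\tfrac12).
\end{align*}
Our second result is the complete fourth order amplitude
\begin{equation}
\boxed{\;g_M=z+g_M^L+g_M^{\rm mag}\;} \tag{24}
\end{equation}
with the same real $z$ for both decays.

The imaginary parts, and the difference of the two amplitudes, are therefore free of counterterms. Let $g_M^{\rm st}$ be (18) with $F_M=-\bar I$ and physical masses, and let $\tilde Z=Z_K-\frac14Z_\pi-\frac34Z_\eta$. Then
\begin{align}
g_M(\Sigma^{*-})-g_M(\Xi^{*-})={}&g_M^{\rm st}(\Sigma^{*-})-g_M^{\rm st}(\Xi^{*-})\tag{25}\\
&+\frac{\cal C}{\sqrt3\Lc^2}\Big[4(D+F)\mu_\Sigma\tilde Z(\Delta m,0)+\frac{20}{27}{\cal H}\mu_\Omega\tilde Z(0,-\Delta m)\Big].\nonumber
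\end{align}
By Table 1 and (22), the divergence of (25) is a combination of
\[
3M_\Lambda+M_\Sigma-2M_N-2M_\Xi,\qquad M_\Delta-2M_{\Sigma^*}+M_{\Xi^*},\qquad 4m_K^2-m_\pi^2-3m_\eta^2 .
\]
These are the Gell-Mann--Okubo and equal spacing combinations. They vanish at this order, as consistency demands.

\bigskip\noi{\bf 5. Numerical Results}\medskip

The numbers below are direct substitutions in the closed expressions. To allow a comparison we take the couplings used by NL: $D=0.61$, $F=0.40$, $|{\cal C}|=1.6$, ${\cal H}=-1.9$ and $f=93$ MeV. We choose ${\cal C}<0$. With the quark model relative sign of the axial and magnetic transitions, this makes $g_M(\Delta\to N)$ positive.

In MeV, we use $m_\pi=140$, $m_K=494$, $m=1150$ and $\mu=1000$. The masses of $N,\Lambda,\Sigma,\Xi$ are 939, 1116, 1193, 1318, and those of $\Delta,\Sigma^*,\Xi^*,\Omega$ are 1232, 1385, 1533, 1672. The explicit factor $y_1$ in (17) is given the values stated below (21), which makes the forbidden $E2$ amplitudes exactly independent of $\mu$. Table 2 does not depend on the couplings, so it can be used with any other set.

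\begin{center}{\bf Table 2} (MeV)\\[4pt]
{\small
\begin{tabular}{l|l|c|c|c}
 & loop & $e_0$ & recoil, $F_E-e_0$ & $\bar I$\\ \hline
$\Delta\to N$ & $\pi N$ & $246+321i$ & $21-84i$ &\\
$w=258$ & $K\Sigma$ & 39 & 19 &\\
 & $\pi\Delta$ & 91 & 43 &\\
 & $K\Sigma^*$ & 3 & 13 &\\ \hline
$\Sigma^*\to\Sigma$ & $\pi\Lambda$ & $149+286i$ & $47-41i$ & $758+647i$\\
$w=179$ & $\pi\Sigma$ & $262+119i$ & $-21-31i$ & $259+155i$\\
 & $KN$ & 200 & 9 & $-359$\\
 & $K\Xi$ & 38 & 16 &\\
 & $\pi\Sigma^*$ & 75 & 28 & $-703$\\
 & $K\Delta$ & 56 & 41 & $-1439$\\
 & $K\Xi^*$ & 7 & 13 &\\ \hline
$\Sigma^*\to\Lambda$ & $\pi\Sigma$ & $294+95i$ & $-37-28i$ &\\
$w=243$ & $KN$ & 234 & 1 &\\
 & $K\Xi$ & 45 & 19 &\\
 & $\pi\Sigma^*$ & 89 & 41 &\\
 & $K\Xi^*$ & 5 & 14 &\\ \hline
$\Xi^*\to\Xi$ & $\pi\Xi$ & $273+173i$ & $-17-46i$ & $343+245i$\\
$w=200$ & $K\Lambda$ & 181 & 13 & $-593$\\
 & $K\Sigma$ & 127 & 19 & $-950$\\
 & $\pi\Xi^*$ & 80 & 32 & $-726$\\
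 & $K\Sigma^*$ & 59 & 45 & $-1464$\\
 & $K\Omega$ & 8 & 14 &
\end{tabular}}
\end{center}

For $\Delta\to N\gamma$ the data [14] give $g_M\simeq2.3$ GeV$^{-1}$ and $E2/M1=-(2.5\pm0.5)\%$. Identifying this ratio with ${\rm Re}\,g_E/g_M$ yields $\Theta_1=-0.07\pm0.08$ GeV$^{-2}$. Table 3 shows the predictions. Its errors reflect only that of the input ratio. In the static column $\Theta_1$ is refitted.

\begin{center}{\bf Table 3}: $g_E$ in $10^{-3}$ GeV$^{-1}$\\[4pt]
\begin{tabular}{l|c|c}
 & static, physical masses & complete fourth order\\ \hline
$\Delta\to N\gamma$ & $-57.5\ ({\rm input})-110i$ & $-57.5\ ({\rm input})-81i$\\
$\Sigma^{*+}\to\Sigma^+\gamma$ & $-8+43i$ & $(3\pm8)+39i$\\
$\Sigma^{*0}\to\Sigma^0\gamma$ & $-6$ & $-5\pm4$\\
$\Sigma^{*0}\to\Lambda\gamma$ & $89+23i$ & $(74\pm9)+16i$\\
$\Xi^{*0}\to\Xi^0\gamma$ & $50+12i$ & $(49\pm9)+9i$\\
$\Sigma^{*-}\to\Sigma^-\gamma$ & $-20+43i$ & $-8+39i$\\
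$\Xi^{*-}\to\Xi^-\gamma$ & $14+12i$ & $12+9i$
\end{tabular}
\end{center}

At third order, with degenerate multiplets and $\Delta m=200$ MeV, both forbidden entries would be $11+9i$. The fourth order hardly changes this for $\Xi^{*-}$. For $\Sigma^{*-}$ the change is large, because the $\Sigma$-$\Lambda$ splitting undoes the cancellation in $D-F$.

The imaginary part for the $\Delta$ offers a rough test. With the on-shell couplings $D+F=1.27$ and $|{\cal C}|=1.8$, recoil moves ${\rm Im}\,g_E/|g_M|$ from $-6.7\%$ to $-5.0\%$. The ratio of residues at the pole is $(-3.5-4.6i)\%$ [15]. This comparison ignores the width of the $\Delta$ and the phase of $g_M$.

\medskip
For the forbidden $M1$ amplitudes we take $\Delta m=200$ MeV in the $1/m$ and magnetic terms, and $m_\eta$ from the Gell-Mann--Okubo relation. In GeV$^{-1}$ the moments are $\mu_n=-1.02$, $\mu_\Omega=-1.08$, $\mu_T=2.3$ and $\mu_\Sigma=-0.48$, the last being the average for $\Sigma^-$ and $\Xi^-$. Then $\tilde Z(\Delta m,0)=-0.051-0.008i$ and $\tilde Z(0,-\Delta m)=-0.018$, in GeV$^2$.

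In GeV$^{-1}$, the static terms are $-0.409-0.113i$ for $\Sigma^{*-}$ and $-0.391-0.017i$ for $\Xi^{*-}$. Recoil and charged pion insertions add $0.020$ to both imaginary parts. Neutral pions add $-0.008$ and $+0.002$ respectively. The second line of (25) is $-0.048-0.010i$. Writing $\rho={\rm Re}\,g_M(\Xi^{*-})$ for the one unknown,
\begin{equation}
g_M(\Sigma^{*-})=\rho-0.066-0.100i,\qquad g_M(\Xi^{*-})=\rho+0.005i . \tag{26}
\end{equation}
With (2) and Table 3,
\begin{align}
\Gamma(\Sigma^{*-}\to\Sigma^-\gamma)&=48\,[(\rho-0.066)^2+0.015]\ {\rm keV},\nonumber\\
\Gamma(\Xi^{*-}\to\Xi^-\gamma)&=67\,[\rho^2+0.0007]\ {\rm keV}. \tag{27}
\end{align}
Whatever the value of $\rho$, the two widths exceed about $0.7$ keV and $0.05$ keV.

SELEX finds $\Gamma(\Sigma^{*-}\to\Sigma^-\gamma)<9.5$ keV at 90\% confidence [16]. The first term of (27) alone then requires $|\rho|<0.51$. With a total $\Xi^{*-}$ width of 9.9 MeV,
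\begin{equation}
\Gamma(\Xi^{*-}\to\Xi^-\gamma)<18\ {\rm keV},\qquad BR(\Xi^{*-}\to\Xi^-\gamma)<0.18\% . \tag{28}
\end{equation}
This is twenty times below the direct limit of $3.7\%$ from BESIII, which also reported evidence for the decay [17]. A branching ratio at the percent level could not be reconciled with SELEX at this order.

These numbers carry truncation errors that we have not computed. Table 2 shows that they can be sizable, above all in the kaon loops. The real parts of the forbidden $E2$ amplitudes come from cancellations, and the two lower bounds should be read as orders of magnitude. The upper bound is more stable: doubling the real difference in (26) raises it only to 22 keV.

\bigskip
\begin{center}{\bf Conclusions}\end{center}

- The $1/m$ correction to the meson loop is given by (11)--(13) for arbitrary masses and photon virtuality. It satisfies Siegert's theorem and reproduces the known logarithms of the nucleon magnetic moments.

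\medskip
- The fourth order correction to the quadrupole form factors does not vanish, and it is fully determined by recoil and the baryon masses. One measured $E2$ amplitude fixes those of the other allowed decays. The forbidden quadrupole form factors need no such input.

\medskip
- The parameter free prediction of the forbidden widths does not survive at fourth order. It is replaced by the one-parameter relation (27). We have not completed the $M1$ amplitudes of the allowed decays, which involve further constants; Eq.~(16) supplies their recoil terms.

\section*{Appendix}

The transition spin obeys
\begin{equation}
\bsig\cdot\bS=0,\qquad S_iS_j^\dagger=\delta_{ij}-\tfrac13\sigma_i\sigma_j,\qquad \tfrac12\sigma_jS_i-S_iJ_j=i\epsilon_{jil}S_l . \tag{A.1}
\end{equation}
The last relation states that $\bS$ is a vector operator. Multiplying the first by $\sigma_j$ gives $\bsig\times\bS=-i\bS$. With the symmetric traceless tensor $Y_{ij}=\frac12(\sigma_iS_j+\sigma_jS_i)$ it follows that
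\begin{equation}
\sigma_jS_i=Y_{ij}-\tfrac i2\epsilon_{jil}S_l,\qquad S_jJ_i=\tfrac12Y_{ij}+\tfrac{5i}4\epsilon_{jil}S_l, \tag{A.2}
\end{equation}
\begin{equation}
\sigma_l\sigma_iS_l=2S_i,\quad S_lJ_iJ_l=-\tfrac52S_i,\quad \sigma_lS_iJ_l=\tfrac52S_i,\quad S_lS_i^\dagger S_l=\tfrac13S_i . \tag{A.3}
\end{equation}
Relative to the octet, a decuplet loop thus has a spin factor $\frac12$ for the quadrupoles and $-\frac52$ for the dipole. Multiplied by $-2{\cal H}/3$, these are the factors in (18). The magnetic vertices used in (23) are $-e\mu\,\bsig\cdot\mathbf B$, $-\frac23e\mu\,\mathbf J\cdot\mathbf B$ and $-eg_M(\bS+\bS^\dagger)\cdot\mathbf B$.

The flavor conventions are those of [1]. The octet matrix has $B^1_2=\Sigma^+$, $B^1_3=p$, $B^2_1=\Sigma^-$, $B^2_3=n$, $B^3_1=\Xi^-$, $B^3_2=\Xi^0$, and diagonal part $\Sigma^0\,{\rm diag}(1,-1,0)/\sqrt2+\Lambda\,{\rm diag}(1,1,-2)/\sqrt6$. The meson matrices $P$ are built in the same way. The decuplet tensors are symmetric, with positive entries and unit norm. For absorption of $P$ by the second baryon listed,
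\begin{align}
a(B,B';P)&=(D+F)\,{\rm Tr}(\bar BPB')+(D-F)\,{\rm Tr}(\bar BB'P),\nonumber\\
c(T,B;P)&=\epsilon^{kmn}\,\bar T_{ijk}P^i_mB^j_n,\qquad
h(T,T';P)=\bar T_{ikl}P^i_mT'^{\,mkl}. \tag{A.4}
\end{align}
With $Q={\rm diag}(2,-1,-1)/3$ one has $Q_{TB}=-c(T,B;Q)$. The loop coefficients are
\begin{align}
\beta_n&=Q_P\,c(T,n;P)\,a(B,n;P) &&\mbox{(octet)},\nonumber\\
\beta_n&=Q_P\,h(T,n;P)\,c(n,B;P^\dagger) &&\mbox{(decuplet)}. \tag{A.5}
\end{align}
For neutral mesons, $\gamma_P$ and $\gamma'_P$ are the same products with $Q_P$ replaced by $\sqrt3$, summed over $n$ and over $K^0,\bar K^0$.

For example, in $\Xi^{*-}\to\Xi^-$ with a $\pi^-$ in the loop,
\[
c(\Xi^{*-},\Xi^0)=\tfrac1{\sqrt3},\quad a(\Xi^-,\Xi^0)=D-F,\quad h(\Xi^{*-},\Xi^{*0})=\tfrac13,\quad c(\Xi^{*0},\Xi^-)=-\tfrac1{\sqrt3}.
\]
These give the pion entries of Table 1 for this decay and, with (A.3), the function $X_\pi$. For a diagonal $P$, both forbidden transitions have $c=(P^3_3-P^2_2)/\sqrt3$. This confirms that, with our phases, a $U=1$ operator contributes equally to both.

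\begin{center}{\large\bf REFERENCES}\end{center}
\small
\begin{itemize}
\item[1.-] E. Jenkins and A.V. Manohar, Phys. Lett. B255 (1991) 558; B259 (1991) 353.
\item[2.-] M.N. Butler, M.J. Savage and R.P. Springer, Nucl. Phys. B399 (1993) 69; hep-ph/9302214.
\item[3.-] M. Napsuciale and J.L. Lucio M., ``Heavy baryon spin 3/2 theory and radiative decays of the decuplet'' (1996).
\item[4.-] H.J. Lipkin, Phys. Rev. D7 (1973) 846.
\item[5.-] H.-B. Tang and P.J. Ellis, hep-ph/9606432; H. Krebs, E. Epelbaum and U.-G. Meissner, arXiv:0905.2744.
\item[6.-] G.C. Gellas, T.R. Hemmert, C.N. Ktorides and G.I. Poulis, Phys. Rev. D60 (1999) 054022; D. Arndt and B.C. Tiburzi, hep-lat/0309013; T.A. Gail and T.R. Hemmert, Eur. Phys. J. A28 (2006) 91.
\item[7.-] V. Pascalutsa and M. Vanderhaeghen, Phys. Rev. D73 (2006) 034003; M. Hilt, T. Bauer, S. Scherer and L. Tiator, arXiv:1712.08904.
\item[8.-] O. Junker, S. Leupold, E. Perotti and T. Vitos, Phys. Rev. C101 (2020) 015206.
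\item[9.-] H.-S. Li, Z.-W. Liu, X.-L. Chen, W.-Z. Deng and S.-L. Zhu, arXiv:1706.06458.
\item[10.-] M. Holmberg and S. Leupold, arXiv:1802.05168.
\item[11.-] T.R. Hemmert, B.R. Holstein and J. Kambor, hep-ph/9712496.
\item[12.-] M. Luke and A.V. Manohar, Phys. Lett. B286 (1992) 348.
\item[13.-] V. Pascalutsa, B.R. Holstein and M. Vanderhaeghen, hep-ph/0407313.
\item[14.-] Particle Data Group, Phys. Rev. D110 (2024) 030001.
\item[15.-] O. Hanstein, D. Drechsel and L. Tiator, nucl-th/9605008.
\item[16.-] SELEX Collaboration, hep-ex/0402026.
\item[17.-] BESIII Collaboration, arXiv:1911.06669.
\end{itemize}
\end{document}
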